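# A short proof of the Calabi–Matsushima theorem for conformally Kähler, Einstein–Maxwell and weighted extremal metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lahdili proved that the isometries of a $(K,q,a)$-extremal Kähler metric which commute with $K$ give a maximal compact connected subgroup of the automorphisms commuting with $K$. He also proved that the latter group is reductive when the weighted scalar curvature is constant. We give a short proof of the full theorem from the $dd^c$-lemma and the Riemannian first variation of scalar curvature. The same proof gives reductivity for weighted cscK metrics with an arbitrary weight on the right-hand side.

## 1. Introduction

### The theorem

Let $(M,J,g)$ be a compact connected Kähler manifold of complex dimension $m$. Let $f>0$ be a smooth function such that $K=J\nabla f$ is Killing, and put $a=\int_M f$. For $q\in\mathbb R$ set
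$$
S=f^2\,\mathrm{Scal}_g+2q\,f\Delta f-q(q-1)|df|^2,\qquad \Xi=J\nabla S,
$$
where $\Delta=-\nabla^i\nabla_i$. The metric is *$(K,q,a)$-extremal* if $\Xi$ is Killing. For $q=1-2m$, the function $S$ is the scalar curvature of $f^{-2}g$, and constant $S$ is the conformally Kähler, Einstein–Maxwell condition [AM].

Let $\mathfrak h$ be the Lie algebra of all real holomorphic vector fields commuting with $K$, and let $\mathfrak k\subset\mathfrak h$ be the subalgebra of Killing fields. The corresponding connected groups are the complex Lie group $G=\mathrm{Aut}_0^K(M,J)$ and the compact group $H=\mathrm{Isom}_0^K(M,g)$.

**Theorem 1** ([La1, Theorem 1]). *If $g$ is $(K,q,a)$-extremal, then $H$ is a maximal compact connected subgroup of $G$. If $S$ is constant, then $G$ is reductive. More precisely, $\mathfrak h=\mathfrak k+J\mathfrak k$ is then a reductive Lie algebra, and $G$ is a quotient of the complexification $H^{\mathbb C}$.*

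The group $G$ need not be linear, as a flat torus shows. The corresponding statement for the reduced automorphism group is in Proposition 3.

### Previous proofs

For $K=0$ the theorem is due to Matsushima [Ma], Lichnerowicz [Li] and Calabi [Ca]. In the weighted case I know of two approaches.

1. **Calabi's operators.** Lahdili [La1] proves a weighted Weitzenböck formula and uses it to compare two conjugate fourth-order operators $\mathbb L^\pm$. He treats the harmonic part of a holomorphic field separately, shows that $\mathbb L^\pm$ commute, and obtains an eigenspace decomposition of $\mathfrak h$. Maximality then follows from a Killing form argument and a recurrence argument. General positive weights are treated in [La2, Theorem B.1].

2. **Moment maps.** Futaki and Ono [FO] independently proved reductivity and the decomposition for the reduced group when $q=1-2m$. Following Wang [W], they compute the Hessian of the weighted Calabi functional in the Donaldson–Fujiki picture. Abstract versions appear in [LSW, DR], and finite-dimensional ones in [GRS, BMP]. These versions take the moment map property as an input.

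### What is new

The contribution is the proof in Section 2, which has two parts.

* We write a holomorphic field as $X=A+\nabla P$ with $A$ symplectic, and differentiate $S$ along the flow of $A$. This gives one real identity,
$$
\tfrac12\int_M f^q\,|\mathcal L_Ag|^2=-\int_M f^{q-2}\,P\,A(S).
$$
It replaces the Weitzenböck formulas, the operators $\mathbb L^\pm$ and the Hessian computation. The field $A$ need not be Hamiltonian, so fields without zeros need no separate treatment.

* We deduce maximality by looking at a single rotation plane of $\mathrm{ad}\,\Xi$ in a compact subalgebra. The eigenspace decomposition of $\mathfrak h$ is not needed.

Several ingredients have precedents. Splitting off a gradient goes back to Lichnerowicz. Blair and Ianuş [BI] used Riemannian variations in $J$-anti-invariant directions. Lemma 1 is a pointwise form, at a Kähler metric, of the moment map formula of Fujiki [Fu], Donaldson [Do] and Apostolov–Maschler [AM], and we prove it directly. The sign argument in Lemma 3 parallels the finite-dimensional one, for which see [BMP].

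Section 3 is not needed for Theorem 1. It extends the theorem to arbitrary weights, and recovers the decomposition and deformation theorems of [La1].

## 2. Proof of Theorem 1

Integrals use the Riemannian volume unless another volume form is shown. With $\omega=g(J\cdot,\cdot)$ and $d^cP=-dP\circ J$, we have
$$
\iota_{J\nabla P}\,\omega=-dP,\qquad \mathcal L_{\nabla P}\,\omega=dd^cP,\qquad \mathcal L_{\nabla P}\,g=2\nabla^2P .
$$
A symmetric 2-tensor $h$ is *$J$-invariant* if $h(J\cdot,J\cdot)=h$, and *anti-invariant* if $h(J\cdot,J\cdot)=-h$. The two types are pointwise orthogonal.

We use the following textbook facts [Be, Chapters 1 and 2].

* The Ricci tensor is $J$-invariant, and Killing fields are holomorphic. The field $J\nabla P$ is Killing if and only if $\nabla^2P$ is $J$-invariant.
* An exact real $(1,1)$-form equals $dd^cP$ for a real function $P$, unique up to a constant.
* On any Riemannian manifold, the derivative of scalar curvature in the direction $h$ is [Be, Theorem 1.174]
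$$
\mathrm{Scal}'(h)=\nabla^i\nabla^jh_{ij}+\Delta\,\mathrm{tr}\,h-\langle \mathrm{Ric},h\rangle. \tag{1}
$$

We also use the following observation.

$(\ast)$ *If a vector field $A$ preserves $\omega$ and commutes with $K$, then $A(f)=0$.*

Indeed, $A$ preserves $df=-\iota_K\omega$, so $A(f)$ is constant. It vanishes at a maximum of $f$.

### Step 1. A first variation

Put
$$
v=f^q,\qquad w=f^{q-2},\qquad B=q(q-1)f^{q-2}\,df\otimes df .
$$
Then $\nabla^2v-B=qf^{q-1}\nabla^2f$ is $J$-invariant. For any Riemannian metric $\gamma$ on $M$, with $v$ and $B$ held fixed, define
$$
R(\gamma)=v\,\mathrm{Scal}_\gamma+2\Delta_\gamma v+\mathrm{tr}_\gamma B. \tag{2}
$$
Since $\Delta v=qf^{q-1}\Delta f-\mathrm{tr}\,B$, we have $R(g)=wS$.

**Lemma 1.** *The derivative of $R$ at $g$ in an anti-invariant direction $h$ is $\nabla^i\nabla^j(v\,h_{ij})$.*

*Proof.* The tensor $h$ is orthogonal to $g$, to $\mathrm{Ric}$ and to $\nabla^2v-B$. In particular the volume form is stationary, while $g^{ij}$ varies by $-h^{ij}$. Using (1), the three terms of (2) therefore vary by
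$$
v\,\nabla^i\nabla^jh_{ij},\qquad 2\nabla^i(h_{ij}\nabla^jv),\qquad -\langle h,B\rangle=-h_{ij}\nabla^i\nabla^jv .
$$
By the Leibniz rule their sum is $\nabla^i\nabla^j(v\,h_{ij})$. ∎

### Step 2. The integral identity

Let $X\in\mathfrak h$. The form $\mathcal L_X\omega$ is exact and of type $(1,1)$. So it equals $dd^cP$ for a unique $P$ with $\int_M wP=0$, and
$$
X=A+\nabla P,\qquad \mathcal L_A\omega=0. \tag{3}
$$
The flow of $K$ preserves $X$, $J$, $g$ and $w$, so by uniqueness it preserves $P$. Hence $A$ and $J\nabla P$ commute with $K$, and $A(f)=0$ by $(\ast)$.

**Lemma 2.** *For every $X\in\mathfrak h$,*
$$
\tfrac12\int_M v\,|\mathcal L_Ag|^2=-\int_M w\,P\,A(S). \tag{4}
$$

*Proof.* The tensor $h=\mathcal L_Ag=\omega(\cdot,(\mathcal L_AJ)\cdot)$ is anti-invariant, because $\mathcal L_AJ$ anticommutes with $J$. The tensor $\mathcal L_Xg=h+2\nabla^2P$ is $J$-invariant, because $X$ preserves $J$. Pairing the two gives
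$$
\langle h,\nabla^2P\rangle=-\tfrac12|h|^2 .
$$
The flow $\varphi_t$ of $A$ preserves $f$, so $R(\varphi_t^*g)=\varphi_t^*(R(g))=w\,\varphi_t^*S$. Differentiating at $t=0$ and using Lemma 1,
$$
w\,A(S)=\nabla^i\nabla^j(v\,h_{ij}).
$$
Multiply by $P$ and integrate by parts twice:
$$
\int_M wP\,A(S)=\int_M v\,\langle h,\nabla^2P\rangle=-\tfrac12\int_M v\,|h|^2. \qquad ∎
$$

### Step 3. The extremal condition

From now on $\Xi$ is Killing. By $(\ast)$, every element of $\mathfrak k$ preserves $f$ as well as $g$ and $J$. It therefore preserves $S$ and commutes with $\Xi$. This applies in particular to $K$, so
$$
\Xi\in\mathfrak k,\qquad [\Xi,\ \mathfrak k+J\mathfrak k]=0. \tag{5}
$$

**Lemma 3.** *Suppose that $X\in\mathfrak h$ satisfies $J[\Xi,X]=\lambda X$ with $\lambda\ge0$. Then, in the splitting (3), both $A$ and $J\nabla P$ lie in $\mathfrak k$. Moreover $\lambda X=0$.*

*Proof.* Applying $\mathcal L_A$ to $\iota_\Xi\omega=-dS$ gives $[A,\Xi]=J\nabla(A(S))$. Since $\Xi$ is Killing, $[\Xi,\nabla P]=\nabla(\Xi(P))$. Therefore
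$$
J[\Xi,X]=\nabla(A(S))+J\nabla(\Xi(P)). \tag{6}
$$
Taking the Lie derivative of $\omega$ along both sides gives $\lambda\,dd^cP=dd^c(A(S))$. So $A(S)=\lambda P+\text{const}$. As $\int_M wP=0$, identity (4) becomes
$$
\tfrac12\int_M v\,|\mathcal L_Ag|^2=-\lambda\int_M wP^2\le0 .
$$
Thus $A\in\mathfrak k$. Then $2\nabla^2P=\mathcal L_Xg$ is $J$-invariant, so $J\nabla P\in\mathfrak k$ too. Hence $X\in\mathfrak k+J\mathfrak k$, and $\lambda X=J[\Xi,X]=0$ by (5). ∎

### Step 4. Conclusion

**Reductivity.** If $S$ is constant, then $\Xi=0$, and Lemma 3 applies with $\lambda=0$ to every $X\in\mathfrak h$. So $\mathfrak h=\mathfrak k+J\mathfrak k$. This is a quotient of the reductive algebra $\mathfrak k\otimes\mathbb C$, hence reductive. Since $G$ is connected, the homomorphism $H^{\mathbb C}\to G$ extending the inclusion of $H$ is onto.

**Maximality.** Let $C$ be a compact connected group with $H\subset C\subset G$. Give its Lie algebra $\mathfrak c$ an invariant inner product $(\cdot,\cdot)$. Then $\mathrm{ad}\,\Xi$ is a skew-symmetric endomorphism of $\mathfrak c$.

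Suppose it is not zero. Then there are nonzero $X,Y\in\mathfrak c$ and $\lambda>0$ with
$$
[\Xi,X]=\lambda Y,\qquad [\Xi,Y]=-\lambda X .
$$
The field $Z=X+JY\in\mathfrak h$ satisfies $J[\Xi,Z]=\lambda Z$, so $Z=0$ by Lemma 3. Hence $[X,Y]=-J[Y,Y]=0$, and
$$
\lambda\,(Y,Y)=([\Xi,X],Y)=(\Xi,[X,Y])=0,
$$
a contradiction.

So every $X\in\mathfrak c$ commutes with $\Xi$. Lemma 3 with $\lambda=0$ gives $X=A+\nabla P$ with $A\in\mathfrak k\subset\mathfrak c$, and therefore $\nabla P\in\mathfrak c$. By averaging, $C$ preserves some volume form $\nu$ on $M$. Then
$$
0=\int_M\mathcal L_{\nabla P}(P\nu)=\int_M|\nabla P|^2\,\nu .
$$
Thus $X=A\in\mathfrak k$. This shows that $\mathfrak c=\mathfrak k$, so $C=H$. Theorem 1 is proved. ∎

## 3. Complements

### 3.1. Arbitrary weights

Let $K_\alpha=J\nabla f_\alpha$, for $1\le\alpha\le r$, be commuting Killing fields, and put $\mu=(f_1,\dots,f_r)$. Let $u,v,w$ be smooth functions near $\mu(M)\subset\mathbb R^r$, with $v,w>0$. The weighted scalar curvature of [La2] is
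$$
\mathrm{Scal}_v=v(\mu)\,\mathrm{Scal}_g+2\Delta\big(v(\mu)\big)+\sum_{\alpha,\beta}v_{\alpha\beta}(\mu)\,\langle df_\alpha,df_\beta\rangle ,
$$
where subscripts on $v$ denote partial derivatives. Define $\mathfrak h,\mathfrak k,G,H$ by commutation with all the $K_\alpha$.

**Theorem 2.** *Suppose that $\mathrm{Scal}_v=u(\mu)+w(\mu)S$ for a function $S$ such that $J\nabla S$ is Killing. Then the conclusions of Theorem 1 hold. In particular, if $\mathrm{Scal}_v=u(\mu)$ for any smooth $u$, then $G$ is reductive and $H$ is a maximal compact connected subgroup.*

*Proof.* In Section 2 use $v(\mu)$, $w(\mu)$ and $B=\sum v_{\alpha\beta}(\mu)\,df_\alpha\otimes df_\beta$. Then $R(g)=\mathrm{Scal}_v$. The tensor
$$
\nabla^2(v(\mu))-B=\sum_\alpha v_\alpha(\mu)\nabla^2f_\alpha
$$
is $J$-invariant, so Lemma 1 holds.

By $(\ast)$, a symplectic field $A$ commuting with all the $K_\alpha$ preserves $\mu$. So it preserves $u(\mu)$, $v(\mu)$, $w(\mu)$ and $B$, and $A(R(g))=w(\mu)A(S)$. This gives Lemma 2 and (5) as before. Lemma 3 and Step 4 are unchanged. For the last assertion take $w=1$ and $S=0$. ∎

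The case $u=0$ is the setting of [La2, Theorem B.1]. Boucksom and Jonsson remark that reductivity seems to be unknown for weighted cscK metrics with an arbitrary right-hand weight [BJ, Remark 8.10]. Theorem 2 and the next proposition establish it for the centralizer of the torus.

### 3.2. Calabi's decomposition and the reduced group

Assume the hypotheses of Theorem 1 or Theorem 2. We use the following subspaces of $\mathfrak h$:

* $\mathfrak a$, the parallel fields;
* $\mathfrak k_{\rm ham}$, the Killing fields of the form $J\nabla Q$;
* $\mathfrak h_{\rm red}$, the fields of the form $\nabla P+J\nabla Q$;
* $\mathfrak h_\lambda=\{X\in\mathfrak h:[\Xi,X]=\lambda JX\}$, for $\lambda\in\mathbb R$.

It is standard that $\mathfrak h_{\rm red}$ is the Lie algebra of a closed connected subgroup $G_{\rm red}\subset G$, the identity component of the kernel of the action on the Albanese torus.

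**Proposition 3** (compare [La1, Theorem 4] and [FO]). *We have*
$$
\mathfrak h=\mathfrak h_0\oplus\bigoplus_{\lambda>0}\mathfrak h_\lambda,\qquad
\mathfrak h_0=\mathfrak a\oplus\mathfrak k_{\rm ham}\oplus J\mathfrak k_{\rm ham},\qquad
\mathfrak k=\mathfrak a\oplus\mathfrak k_{\rm ham},
$$
*and $\mathfrak h_\lambda\subset\mathfrak h_{\rm red}$ for $\lambda>0$. If $S$ is constant, then $G_{\rm red}$ is the complexification of the compact group $H_{\rm red}=(H\cap G_{\rm red})^0$.*

*Proof.* The operator $\mathrm{ad}\,\Xi$ is complex linear and skew for the $L^2$ product of vector fields. So $\mathfrak h$ is the orthogonal sum of the $\mathfrak h_\lambda$. Lemma 3 and (5) give $\mathfrak h_\lambda=0$ for $\lambda<0$, and $\mathfrak h_0=\mathfrak k+J\mathfrak k_{\rm ham}$. Formula (6) holds for every $X\in\mathfrak h$, and gives $\mathfrak h_\lambda\subset\mathfrak h_{\rm red}$ for $\lambda>0$.

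For $Y\in\mathfrak k$, apply Lemma 3 to $JY=A+\nabla P$. Both $A$ and $JA=-Y-J\nabla P$ are Killing. The endomorphism $\nabla A$ is skew and commutes with $J$, so $\nabla(JA)=J\nabla A$ is symmetric. It is also skew, hence zero. Thus $Y=-JA-J\nabla P\in\mathfrak a+\mathfrak k_{\rm ham}$. The sums are direct because parallel fields, gradients and Hamiltonian fields are mutually $L^2$-orthogonal.

If $S$ is constant, the same orthogonality gives $\mathfrak h_{\rm red}=\mathfrak k_{\rm ham}\oplus J\mathfrak k_{\rm ham}$ and $\mathrm{Lie}(H_{\rm red})=\mathfrak k_{\rm ham}$. So $H_{\rm red}^{\mathbb C}\to G_{\rm red}$ is a covering. Write an element of its kernel in polar form $k\exp(i\xi)$, with $k\in H_{\rm red}$ and $\xi\in\mathfrak k_{\rm ham}$. Then $J\xi$ is a gradient $\nabla P$ whose time-one flow is an isometry, and this flow therefore preserves $\int_M P$. But $P$ increases strictly along every nonconstant flow line. Hence $\xi=0$, and then $k=1$. ∎

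### 3.3. The deformation theorem

Lemma 1 also gives the linearization needed for the second theorem of [La1]. The rest is the implicit function argument of LeBrun and Simanca [LS]. We return to the notation of Section 2.

**Theorem 4** ([La1, Theorem 2]). *Let $\mathbb T$ be a maximal torus of the reduced automorphism group of $(M,J)$, with $K\in\mathfrak t=\mathrm{Lie}(\mathbb T)$. Let $g$ be $\mathbb T$-invariant and $(K,q,a)$-extremal. Let $K'\in\mathfrak t$, and let $\alpha$ be a closed $\mathbb T$-invariant real $(1,1)$-form. Then, for all small $\tau=(s,t,u)\in\mathbb R^3$, the class $[\omega+t\alpha]$ contains a $(K+uK',q,a+s)$-extremal metric.*

*Proof.* All functions below are $\mathbb T$-invariant. Let $E$ be the space of functions $p$ with $J\nabla p\in\mathfrak t$. By maximality of $\mathbb T$, these are exactly the invariant functions with $J$-invariant Hessian. In particular $S\in E$.

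Elements of $\mathfrak t$ are Hamiltonian for every invariant Kähler form, in particular for $\omega+t\alpha$ with $t$ small. So we can choose functions $n(p)$, linear in $p\in E$, with $\iota_{J\nabla p}\alpha=-d\,n(p)$. Then
$$
p_{t,\phi}=p+t\,n(p)+\langle dp,d\phi\rangle_g
$$
is a Hamiltonian of $J\nabla p$ for $\omega_{t,\phi}=\omega+t\alpha+dd^c\phi$.

Let $f_{\tau,\phi}$ be the $\omega_{t,\phi}$-Hamiltonian of $K+uK'$ whose integral for the volume of $\omega_{t,\phi}$ is $a+s$. It is positive for small $(\tau,\phi)$. Let $S_{\tau,\phi}$ be the function $S$ computed from $\omega_{t,\phi}$ and $f_{\tau,\phi}$. Fix $0<\beta<1$. The map
$$
F(\tau,\phi,p)=S_{\tau,\phi}-p_{t,\phi}
$$
is smooth from a neighbourhood of $(0,0,S)$ in $\mathbb R^3\times C^{4,\beta}\times E$ to $C^{0,\beta}$, and vanishes at $(0,0,S)$.

Write $\mathcal D\phi$ for the anti-invariant part of $\nabla^2\phi$. At $\tau=0$, a variation $\phi$ of the potential gives
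$$
\dot g=\mathcal L_{\nabla\phi}g-2\mathcal D\phi,\qquad \dot f=\mathcal L_{\nabla\phi}f .
$$
No constant appears in $\dot f$, because the volume form also varies by $\mathcal L_{\nabla\phi}$. The Lie derivative terms contribute $\langle dS,d\phi\rangle$ to $\dot S$, which cancels against the variation of $p_{t,\phi}$. So Lemma 1 shows that the derivative of $F$ in $(\phi,p)$ is
$$
(\phi,p)\longmapsto-2w^{-1}\mathcal D^*(v\,\mathcal D\phi)-p .
$$
The symbol of $\mathcal D$ is injective. Hence $w^{-1}\mathcal D^*v\mathcal D$ is elliptic and self-adjoint for the $w$-weighted $L^2$ product, with kernel $E$. The derivative is therefore an isomorphism when $\phi$ is restricted to the weighted orthogonal complement of $E$. The implicit function theorem solves $F=0$ for all small $\tau$.

It remains to prove smoothness. Suppose that a solution $\phi$ lies in $C^{k,\beta}$ with $k\ge4$. Then $f_{\tau,\phi}$ and $p_{t,\phi}$ lie in $C^{k-1,\beta}$, so the equation puts the scalar curvature of the new metric $g'$ in $C^{k-3,\beta}$. In holomorphic coordinates that curvature is $\Delta_{g'}\log\det(g'_{i\bar j})$. Schauder theory gives $\log\det(g'_{i\bar j})\in C^{k-1,\beta}$. Differentiating this expression once and applying Schauder theory again gives $\phi\in C^{k+1,\beta}$. By induction $\phi$ is smooth, and $S_{\tau,\phi}=p_{t,\phi}$ is a Killing potential. ∎
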